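\documentclass{amsart}
\usepackage{amssymb,amsmath,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{conjecture}[theorem]{Conjecture}

\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\begin{document}

\title{Folds and log-concavity of factors of graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove Wagner's conjecture that the $(f,g)$-factors of a graph, counted by their number of edges, give a log-concave sequence, and we show that this sequence is ultra log-concave. We deduce this from a criterion for classes of set functions which are closed under folding. The same method gives a log-concavity result for the number of subgraphs with a given degree sequence.
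\end{abstract}

\maketitle

\section{Introduction}

Let $G = (V, E)$ be a finite graph with $n$ edges, where loops and parallel edges are allowed. For $A \subset E$ and $v \in V$, let $\deg_A(v)$ be the number of ends of edges of $A$ at $v$, so a loop counts twice. A sequence $(a_k)$ of non-negative real numbers is \emph{log-concave} if $a_k^2 \ge a_{k-1}a_{k+1}$ for all $k$, and it has \emph{no internal zeros} if $\{k : a_k > 0\}$ is an interval. We call $(a_0, \dotsc, a_n)$ \emph{ultra log-concave} if $a_k/\binom{n}{k}$ is log-concave.

\begin{definition}
Let $f, g \colon V \to \mathbb{Z}_{\ge 0}$. An \emph{$(f,g)$-factor} of $G$ is a subset $A \subset E$ such that
$$f(v) \le \deg_A(v) \le g(v) \text{ for all } v \in V.$$
\end{definition}

Matchings are the $(0,1)$-factors. Other examples are $b$-matchings, for which $f = 0$, and edge covers, for which $f = 1$ and $g$ is large. Lov\'{a}sz determined which graphs have an $(f,g)$-factor \cite{Lovasz}. Heilmann and Lieb showed that the generating polynomial of the matchings of $G$ has only real zeros, so its coefficients are log-concave \cite{HL}. Real-rootedness fails for general factors: the $(0,2)$-factors of the star with three edges give $1 + 3t + 3t^2$. In 2004, Wagner conjectured that log-concavity persists.

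\begin{conjecture}[{\cite[Conjecture 1]{Wagner}}]\label{conj:wagner}
For any $G$, $f$, and $g$, the number of $(f,g)$-factors of $G$ with $k$ edges is a log-concave function of $k$.
\end{conjecture}

We prove this conjecture in a sharp form.

\begin{theorem}\label{thm:main}
Let $G$ be a graph with $n$ edges, and let $a_k$ be the number of $(f,g)$-factors of $G$ with $k$ edges. Then $(a_0, \dotsc, a_n)$ has no internal zeros and is ultra log-concave, i.e.,
$$a_k^2 \ge \frac{k+1}{k} \cdot \frac{n-k+1}{n-k}\, a_{k-1}a_{k+1} \text{ for } k \in \{1, \dotsc, n-1\}.$$
When $a_k > 0$, equality holds if and only if every set of $k-1$, $k$, or $k+1$ edges is an $(f,g)$-factor.
\end{theorem}

In particular, the edge cover polynomial \cite{AO} of every graph is unimodal. Taking $G$ to be complete, we see that the number of labeled simple graphs with $k$ edges on a fixed vertex set, with all degrees in a fixed interval, is log-concave in $k$.

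The earlier results on Conjecture~\ref{conj:wagner} for arbitrary graphs come from locating the zeros of $\sum_k a_k t^k$. These zeros are real if $g \le f + 1$, so the conjecture holds in that case \cite[Theorem 3]{Wagner}. For $(0,2)$-factors they lie in the left half-plane \cite{Ruelle}, which gives the weaker inequality $a_k^2 \ge a_{k-2}a_{k+2}$. This is extended to some other cases with $g \le f+2$ in \cite[Proposition 25]{Wagner}. For general $f$ and $g$, Wagner obtained log-concavity after giving the factors specially chosen weights \cite[Theorem 26]{Wagner}.

More is known for bipartite graphs. A theorem of Kahn and Neiman on competing urns \cite{KNUrns} gives the conjecture when $(f,g) = (0,1)$ on one side, and the whole bipartite case follows from the theory of Lorentzian polynomials \cite{BH}; see Remark~\ref{rem:bipartite}. The closest recent work is that of Leake and Mohammadi Yekta on log-concavity for lattice points of totally unimodular polytopes \cite{LMY}. The incidence matrix of $G$ is totally unimodular only when $G$ is bipartite, and the new content of Theorem~\ref{thm:main} lies in graphs with odd cycles.

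Our argument has a formal resemblance to Larson's proof of log-concavity for the independent sets of a delta-matroid with an enveloping matroid \cite[Section 3.4]{Larson}. He takes a polynomial on a doubled ground set $E \cup \overline{E}$, sets $w_{\overline{i}} = w_i$, and extracts the terms which are multiaffine in the $w_i$. These are the terms indexed by \emph{admissible} sets, those which do not contain both $i$ and $\overline{i}$ for any $i$. His proof works because the class of Lorentzian polynomials is closed under these steps. Similar steps, applied to the product of two copies of a generating polynomial, describe the following operation.

\begin{definition}\label{def:fold}
A \emph{set function} on a finite set $E$ is a function $F \colon 2^E \to \mathbb{R}_{\ge 0}$. For disjoint $I, J \subset E$, the \emph{fold} $F_{I,J}$ is the set function on $J$ given by
$$F_{I,J}(X) = F(I \cup X)\, F(I \cup (J \setminus X)).$$
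Set $a_k(F) = \sum_{|A| = k} F(A)$ and $m_k(F) = \max_{|A| = k} F(A)$. Both are $0$ unless $0 \le k \le |E|$.
\end{definition}

For graphs with odd cycles, we have no Lorentzian polynomial to start from. The next result shows that closure under folding can take its place: it reduces ultra log-concavity to a statement about the largest terms.

\begin{theorem}\label{thm:criterion}
Let $\mathcal{C}$ be a class of set functions which contains all folds of its members. The following are equivalent:
\begin{enumerate}
\item $(m_k(F))$ is log-concave for every $F \in \mathcal{C}$,
\item $(a_k(F))$ is log-concave for every $F \in \mathcal{C}$, and
\item $(a_0(F), \dotsc, a_n(F))$ is ultra log-concave for every $F \in \mathcal{C}$, where $n$ is the size of the ground set of $F$.
\end{enumerate}
\end{theorem}

Folds have a long history in the study of correlation inequalities. The name is taken from van den Berg and Gandolfi \cite{BG}, and Gandolfi used repeated folding to prove the FKG inequality \cite{Gandolfi}. Kahn and Neiman showed that ultra log-concavity follows from an inequality for all folds, which they call the conditional antipodal pairs property \cite{KNStrong}. We use a version of their result which carries a constant (Proposition~\ref{prop:unfold}) to show that the best constant for $\mathcal{C}$ is at most its own square root. This is in the spirit of doubling arguments for best constants in analysis, such as \cite{Lieb}.

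To prove Theorem~\ref{thm:main}, we check condition (1) with an alternating path. The argument allows log-concave weights on the degrees and nested constraints on sets of vertices, and it also gives a coefficientwise inequality (Theorem~\ref{thm:laminar}).

Folding can also be used to compare different degree sequences. For $b \in \mathbb{Z}^V$, let $D_G(b)$ be the number of $A \subset E$ with $\deg_A = b$.

\begin{theorem}\label{thm:degree}
For any graph $G$ and any $b, c \in \mathbb{Z}^V$, we have $D_G(b)^2 \ge D_G(b - 2c)\, D_G(b + 2c)$.
\end{theorem}

For example, if $r_d$ is the number of $d$-regular spanning subgraphs of $G$, then $r_d^2 \ge r_{d-2}r_{d+2}$. The vector $2c$ cannot be replaced by any vector with an odd entry (Example~\ref{ex:odd}).

\section{Folds of set functions}\label{sec:folds}

In this section, we prove Theorem~\ref{thm:criterion}. Let $F$ be a set function on a set $E$ of size $n$. For $A \subset E$, write $w^A = \prod_{i \in A} w_i$. Set
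$$P_k(w) = \sum_{|A| = k} F(A) w^A \quad \text{and} \quad \theta_{n,k} = \frac{k(n-k)}{(k+1)(n-k+1)}.$$
Ultra log-concavity says that $a_{k-1}(F)a_{k+1}(F) \le \theta_{n,k}\, a_k(F)^2$ for $k \in \{1, \dotsc, n-1\}$.

A fold takes the same value on a set and on its complement. In particular,
\begin{equation}\label{eq:symmetry}
a_{h-1}(F_{I,J}) = a_{h+1}(F_{I,J}) \text{ if } |J| = 2h.
\end{equation}
We begin by showing how folds arise from identifying variables.

\begin{lemma}\label{lem:identify}
For $j \in \{0,1\}$, we have
$$P_{k-j}(w)P_{k+j}(w) = \sum_{h \ge 0} \sum_{(I,J)} a_{h-j}(F_{I,J})\, (w^I)^2 w^J,$$
where the inner sum is over disjoint $I, J \subset E$ with $|I| = k-h$ and $|J| = 2h$.
\end{lemma}

\begin{proof}
Write the second factor in new variables $w_{\overline{i}}$, indexed by a disjoint copy $\overline{E}$ of $E$. The product then has one term, with coefficient $F(A)F(B)$, for each set $A \cup \overline{B}$ with $|A| = k-j$ and $|B| = k+j$. Set $I = A \cap B$, $J = A \Delta B$, and $X = A \setminus B$, so that $A \cup \overline{B}$ is the disjoint union of $I \cup \overline{I}$ and the admissible set $X \cup \overline{J \setminus X}$.

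This gives a bijection between the pairs $(A,B)$ and the triples $(I,J,X)$ with $I \cap J = \emptyset$, $X \subset J$, $|I| = k-h$, $|J| = 2h$, and $|X| = h-j$ for some $h \ge 0$. After we set $w_{\overline{i}} = w_i$, the term indexed by $(A,B)$ becomes $F_{I,J}(X)(w^I)^2w^J$.
\end{proof}

\subsection{Unfolding an inequality}

The next result passes from a linear inequality for the folds of $F$ to a quadratic inequality for $F$. For $\gamma = 1$, the inequality is due to Kahn and Neiman \cite{KNStrong}. We need the dependence on $\gamma$, so we include a proof.

\begin{proposition}\label{prop:unfold}
Let $\gamma > 0$, and suppose that
$$a_{h-1}(F_{I,J}) \le \gamma \frac{h}{h+1}\, a_h(F_{I,J})$$
for all $h \ge 1$ and all disjoint $I, J \subset E$ with $|J| = 2h$. Then, for $k \in \{1, \dotsc, n-1\}$,
$$a_{k-1}(F)a_{k+1}(F) \le \gamma\, \theta_{n,k}\, a_k(F)^2.$$
If equality holds, then $F$ is constant on the subsets of size $k$.
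\end{proposition}

The proof relies on the following estimate.

\begin{lemma}\label{lem:kernel}
For $k \in \{1, \dotsc, n-1\}$, we have
$$\sum_{|A| = |B| = k} \frac{|A \setminus B|}{|A \setminus B| + 1} F(A)F(B) \le \theta_{n,k}\, a_k(F)^2,$$
with equality if and only if $F$ is constant on the subsets of size $k$.
\end{lemma}

\begin{proof}
Let $K$ be the symmetric matrix, indexed by the subsets of size $k$, with entries
$$K_{A,B} = \frac{1}{|A \setminus B| + 1} = \int_0^1 t^{|A \Delta B|}\, 2t\, dt.$$
For $0 \le t < 1$, the matrix $(t^{|A \Delta B|})$ is a principal submatrix of the $n$th tensor power of the positive definite matrix $\left(\begin{smallmatrix} 1 & t \\ t & 1 \end{smallmatrix}\right)$. Therefore $K$ is positive definite. By Vandermonde's identity, each row of $K$ sums to
$$\sum_{h \ge 0} \frac{1}{h+1}\binom{k}{h}\binom{n-k}{h} = \frac{1}{k+1}\sum_{h \ge 0} \binom{k+1}{k-h}\binom{n-k}{h} = \frac{1}{k+1}\binom{n+1}{k}.$$
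This is equal to $(1 - \theta_{n,k})\binom{n}{k}$, because $1 - \theta_{n,k} = \frac{n+1}{(k+1)(n-k+1)}$.

Let $x$ be the vector $(F(A))_{|A| = k}$, and let $\mathbf{1}$ be the all-ones vector. Write $x = a_k(F)\binom{n}{k}^{-1}\mathbf{1} + y$, so $y$ is orthogonal to $\mathbf{1}$. As $\mathbf{1}$ is an eigenvector of $K$,
$$x^{\top} K x = (1 - \theta_{n,k})\, a_k(F)^2 + y^{\top} K y.$$
The sum in the statement is $a_k(F)^2 - x^{\top}Kx = \theta_{n,k}\, a_k(F)^2 - y^{\top}Ky$, and $y^{\top}Ky > 0$ unless $y = 0$.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{prop:unfold}]
The hypothesis also holds for $h = 0$, when both sides vanish. Setting all $w_i = 1$ in Lemma~\ref{lem:identify}, we get
\begin{equation*}\begin{split}
a_{k-1}(F)a_{k+1}(F) &= \sum_{h \ge 0}\sum_{(I,J)} a_{h-1}(F_{I,J}) \\
&\le \gamma \sum_{h \ge 0}\sum_{(I,J)} \frac{h}{h+1}\, a_h(F_{I,J}) \\
&= \gamma \sum_{|A| = |B| = k} \frac{|A \setminus B|}{|A \setminus B| + 1} F(A)F(B).
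\end{split}\end{equation*}
The last step uses the bijection in the proof of Lemma~\ref{lem:identify} with $j = 0$, under which $h = |A \setminus B|$. Both claims now follow from Lemma~\ref{lem:kernel}.
\end{proof}

\subsection{Classes closed under folding}

We now apply Proposition~\ref{prop:unfold} to all members of a class at once.

\begin{proof}[Proof of Theorem~\ref{thm:criterion}]
First assume (1), and fix a positive integer $N$. Say that $\rho \ge 1$ is \emph{valid} if
\begin{equation}\label{eq:valid}
a_{k-1}(F)a_{k+1}(F) \le \rho\, \theta_{n,k}\, a_k(F)^2
\end{equation}
whenever $F \in \mathcal{C}$ has a ground set of size $n \le N$ and $k \in \{1, \dotsc, n-1\}$. For such $F$ and $k$, we have $\theta_{n,k} \ge 1/4$ and
$$a_{k-1}(F)a_{k+1}(F) \le 4^N m_{k-1}(F)m_{k+1}(F) \le 4^N m_k(F)^2 \le 4^N a_k(F)^2,$$
so $4^{N+1}$ is valid. The valid numbers form a closed set, so there is a smallest one, which we call $\rho$.

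Let $F \in \mathcal{C}$ have a ground set of size at most $N$, and let $H = F_{I,J}$ be a fold with $|J| = 2h \ge 2$. Then $H \in \mathcal{C}$ and $2h \le N$, so \eqref{eq:valid} applies to $H$. Together with \eqref{eq:symmetry}, it gives
$$a_{h-1}(H)^2 = a_{h-1}(H)a_{h+1}(H) \le \rho\, \theta_{2h,h}\, a_h(H)^2 = \rho \left(\frac{h}{h+1}\right)^2 a_h(H)^2.$$
Taking square roots, we obtain
\begin{equation}\label{eq:root}
a_{h-1}(F_{I,J}) \le \sqrt{\rho}\, \frac{h}{h+1}\, a_h(F_{I,J}).
\end{equation}
By Proposition~\ref{prop:unfold}, $\sqrt{\rho}$ is valid. Hence $\rho \le \sqrt{\rho}$, so $\rho = 1$. As $N$ was arbitrary, (3) holds.

Condition (3) implies (2) because $\theta_{n,k} \le 1$.

Finally, assume (2). Let $F \in \mathcal{C}$, and let $A$ and $B$ have sizes $k-1$ and $k+1$. Set $J = A \Delta B$, $|J| = 2h$, and $H = F_{A \cap B, J}$. The fold $H_{\emptyset, J}$ is the pointwise square of $H$, and by iterating we see that the pointwise power $H^q$ lies in $\mathcal{C}$ whenever $q$ is a power of $2$. By \eqref{eq:symmetry} and (2),
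$$(F(A)F(B))^q \le a_{h-1}(H^q) \le a_h(H^q) \le \binom{2h}{h} m_k(F)^{2q}.$$
Taking $q$th roots and letting $q \to \infty$ gives $F(A)F(B) \le m_k(F)^2$, which is (1).
\end{proof}

The proof gives two further conclusions. The first is an analogue of Dowling's polynomial conjecture for the independent sets of a matroid; see \cite{CCLW}.

\begin{corollary}\label{cor:extra}
Let $\mathcal{C}$ be closed under folding and satisfy the conditions of Theorem~\ref{thm:criterion}. Let $F \in \mathcal{C}$ have a ground set of size $n$, and let $k \in \{1, \dotsc, n-1\}$. Then
\begin{enumerate}
\item $P_k(w)^2 - \left(1 + \frac{1}{\min(k, n-k)}\right) P_{k-1}(w)P_{k+1}(w)$ has non-negative coefficients, and
\item if $a_{k-1}(F)a_{k+1}(F) = \theta_{n,k}\, a_k(F)^2$, then $F$ is constant on the subsets of size $k$.
\end{enumerate}
\end{corollary}

\begin{proof}
We have shown that \eqref{eq:root} holds with $\rho = 1$, so (2) follows from Proposition~\ref{prop:unfold}. Each pair $(I,J)$ in Lemma~\ref{lem:identify} has $k - h \ge 0$ and $k + h = |I \cup J| \le n$. Therefore $h \le \min(k, n-k)$, and (1) follows by applying \eqref{eq:root} to each coefficient.
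\end{proof}

\begin{example}
Closure under folding cannot be dropped from Theorem~\ref{thm:criterion}. Let $|E| = 4$, and let $F$ be $0$ on five of the six subsets of size $2$ and $1$ on all other subsets. Then $(m_k(F)) = (1,1,1,1,1)$, but $(a_k(F)) = (1,4,1,4,1)$.
\end{example}

\section{Factors of graphs}\label{sec:factors}

We now turn to graphs. Following the terminology of \cite{Wagner}, we call a function $u \colon \mathbb{Z} \to \mathbb{R}_{\ge 0}$ a \emph{log-concave fugacity} if it is log-concave and has no internal zeros. The indicator function of an interval is an example. If $u$ is a log-concave fugacity, then so is $s \mapsto u(p+s)u(q-s)$ for any $p, q \in \mathbb{Z}$. We also have
\begin{equation}\label{eq:fugacity}
u(s)u(t) \le u(s+r)u(t-r) \text{ if $r$ is an integer between $0$ and $t-s$, inclusive}.
\end{equation}
Indeed, if the left-hand side is non-zero, then $\log u$ is finite and concave between $s$ and $t$.

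\subsection{Laminar set functions}

For a finite set $E$, we call the elements of $E \times \{1,2\}$ \emph{half-edges}, and we think of $(i,1)$ and $(i,2)$ as the two ends of $i$. For a set of half-edges $L$ and $A \subset E$, let $d_L(A) = |L \cap (A \times \{1,2\})|$. A list of sets is \emph{laminar} if any two of them are disjoint or nested. Repeated sets and empty sets are allowed.

\begin{definition}
A set function $F$ on $E$ is \emph{laminar} if there are a laminar list $L_1, \dotsc, L_p$ of sets of half-edges and log-concave fugacities $u_1, \dotsc, u_p$ such that
$$F(A) = \prod_{j=1}^{p} u_j(d_{L_j}(A)).$$
\end{definition}

We will deduce Theorem~\ref{thm:main} from the following more general statement.

\begin{theorem}\label{thm:laminar}
Let $F$ be a laminar set function on a set of size $n$. Then $(a_0(F), \dotsc, a_n(F))$ is ultra log-concave and has no internal zeros. Moreover, both conclusions of Corollary~\ref{cor:extra} hold for $F$.
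\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
For $v \in V$, let $L_v$ be the set of half-edges at $v$, and let $u_v$ be the indicator function of $\{s : f(v) \le s \le g(v)\}$. The sets $L_v$ are disjoint, and $d_{L_v}(A) = \deg_A(v)$. The indicator function of the $(f,g)$-factors is therefore laminar, and Theorem~\ref{thm:laminar} gives the first claim.

Suppose that $a_k > 0$ and that equality holds. Then this indicator function is constant on the subsets of size $k$, so $a_k = \binom{n}{k}$. Hence $a_{k-1}a_{k+1} = \binom{n}{k-1}\binom{n}{k+1}$, which forces $a_{k \pm 1} = \binom{n}{k \pm 1}$. The converse is immediate.
\end{proof}

To prove Theorem~\ref{thm:laminar}, we verify the hypotheses of Theorem~\ref{thm:criterion} in two lemmas.

\begin{lemma}\label{lem:closed}
Every fold of a laminar set function is laminar.
\end{lemma}

\begin{proof}
Let $I, J \subset E$ be disjoint. The sets $L_j' = L_j \cap (J \times \{1,2\})$ form a laminar list, and
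$$u_j'(s) = u_j(d_{L_j}(I) + s)\, u_j(d_{L_j}(I \cup J) - s)$$
is a log-concave fugacity. For $X \subset J$, we have $F_{I,J}(X) = \prod_j u_j'(d_{L_j'}(X))$.
\end{proof}

The second lemma is a form of the classical augmenting path argument for matchings.

\begin{lemma}\label{lem:exchange}
Let $F$ be a laminar set function on $E$, and let $A, B \subset E$ with $|A| < |B|$. Then there are $A', B' \subset E$ such that $|A'| = |A| + 1$, $|B'| = |B| - 1$, and $F(A)F(B) \le F(A')F(B')$.
\end{lemma}

\begin{proof}
By adding a set with fugacity $1$ and reordering, we may assume that $|L_1| \le \dotsb \le |L_p|$ and $L_p = E \times \{1,2\}$. We consider only the half-edges of $A \Delta B$. Call those of $B \setminus A$ \emph{positive} and those of $A \setminus B$ \emph{negative}. We pair half-edges of opposite signs in $p$ steps. At step $j$, as long as $L_j$ contains an unpaired positive half-edge and an unpaired negative half-edge, we choose one of each and make them partners.

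We claim that, at the end, the half-edges in $L_j$ which do not have a partner in $L_j$ all have the same sign. If a half-edge in $L_j$ is paired at a step $i \le j$, then $L_i$ meets $L_j$ and $|L_i| \le |L_j|$. So $L_i \subset L_j$, and its partner lies in $L_j$. The half-edges in the claim are therefore still unpaired after step $j$, and so they have the same sign.

Applying the claim to $L_p$, we see that there are exactly $2(|B| - |A|)$ unpaired half-edges, all positive. Form a graph on the half-edges of $A \Delta B$ by joining the two ends of each edge and joining partners. Unpaired half-edges have degree $1$ in this graph, and the others have degree $2$. So some component is a path between two unpaired half-edges. The half-edges on this path are those of a set $Q \subset A \Delta B$. Along the path, the elements of $Q$ lie alternately in $B \setminus A$ and $A \setminus B$, with the first and last in $B \setminus A$. Thus $A' = A \Delta Q$ and $B' = B \Delta Q$ have the required sizes.

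Fix $j$, and set $s = d_{L_j}(A)$ and $t = d_{L_j}(B)$. Then $t - s$ is the signed count of the half-edges of $A \Delta B$ in $L_j$. Let $r$ be the signed count of the half-edges of $Q$ in $L_j$, so
$$d_{L_j}(A') = s + r \quad \text{and} \quad d_{L_j}(B') = t - r.$$
Two partners are either both on the path or both off it, so pairs contained in $L_j$ contribute $0$ to both counts. The remaining half-edges have the same sign by the claim, so $r$ is between $0$ and $t - s$. We conclude by applying \eqref{eq:fugacity} to each $u_j$ and multiplying.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:laminar}]
The class of laminar set functions is closed under folding by Lemma~\ref{lem:closed}. Lemma~\ref{lem:exchange}, with $|A| = k-1$ and $|B| = k+1$, gives $m_{k-1}(F)m_{k+1}(F) \le m_k(F)^2$ for each member $F$. So Theorem~\ref{thm:criterion} and Corollary~\ref{cor:extra} apply. If $a_k(F)$ and $a_l(F)$ are positive and $k < l$, then Lemma~\ref{lem:exchange} shows that $a_{k+1}(F)$ is positive, so there are no internal zeros.
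\end{proof}

\begin{example}
Give each vertex $v$ of $G$ a log-concave fugacity $u_v$ and each edge $i$ a weight $\lambda_i \ge 0$. Then
$$F(A) = \prod_{i \in A} \lambda_i \prod_{v \in V} u_v(\deg_A(v))$$
is laminar, because the edge weights can be placed on singletons of half-edges. These are the log-concave Holant measures, whose sampling is studied in \cite{CG, CCZ}. By Theorem~\ref{thm:laminar}, the number of edges has an ultra log-concave distribution under each of them. The hypothesis on $u_v$ is necessary: a star with fugacity $u$ at its center and all other weights equal to $1$ has $a_k(F) = \binom{n}{k}u(k)$.
\end{example}

\begin{example}
Let $M$ be a laminar matroid, i.e., one whose independent sets are defined by upper bounds on their intersections with the members of a laminar list. Partition its ground set into $n$ pairs, and let $a_k$ be the number of sets of $k$ pairs whose union is independent. Then $(a_0, \dotsc, a_n)$ is ultra log-concave. For these matroids, this is a matroid parity version of the strong Mason inequality \cite{ALGV, BH}.
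\end{example}

\begin{remark}\label{rem:bipartite}
When $G$ is bipartite with sides $V_1$ and $V_2$, the inequality in Theorem~\ref{thm:main} can be obtained by following \cite[Section 3.4]{Larson} directly. The polynomial $\prod_{vv' \in E}(w_v + w_{v'})$ is Lorentzian. Its expansion has a term for each $A \subset E$, in which the exponent of $w_v$ is $\deg_A(v)$ for $v \in V_1$ and $\deg_{E \setminus A}(v)$ for $v \in V_2$. The factors correspond to the exponent vectors in a box. Discarding the other terms preserves the Lorentzian property \cite[Proposition 3.3]{RSW}, as does identifying the variables on each side \cite[Theorem 2.10]{BH}. So $\sum_k a_k x^k y^{n-k}$ is Lorentzian, and its coefficients are ultra log-concave \cite[Example 2.26]{BH}. The first step uses the bipartition, and so this proof does not apply to graphs with odd cycles.
\end{remark}

\subsection{Degree sequences}

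We prove Theorem~\ref{thm:degree} in a form which allows signs and multiplicities. Let $\|\cdot\|$ be the $\ell^1$ norm on $\mathbb{Z}^V$, and fix $\alpha_1, \dotsc, \alpha_n \in \mathbb{Z}^V$ with $\|\alpha_i\| \le 2$. For $x \in \mathbb{Z}^n$, set $\pi(x) = \sum_i x_i\alpha_i$. For a finitely supported function $W \colon \mathbb{Z}^n \to \mathbb{R}_{\ge 0}$, set
$$T_W(b) = \sum_{\pi(x) = b} W(x).$$

\begin{theorem}\label{thm:vector}
Let $W(x) = \prod_i u_i(x_i)$, where the $u_i$ are log-concave fugacities with finite support. Then $T_W(b)^2 \ge T_W(b-2c)\,T_W(b+2c)$ for all $b, c \in \mathbb{Z}^V$.
\end{theorem}

\begin{proof}[Proof of Theorem~\ref{thm:degree}]
If the $i$th edge has ends $v$ and $v'$, take $\alpha_i = e_v + e_{v'}$, and let $u_i$ be the indicator function of $\{0,1\}$. Then $T_W = D_G$.
\end{proof}

The role of Lemma~\ref{lem:exchange} is played by the following variant of Petersen's argument for splitting a graph along an Euler tour \cite{Petersen}.

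\begin{lemma}\label{lem:halve}
Let $\beta_1, \dotsc, \beta_l, c \in \mathbb{Z}^V$, with $\|\beta_i\| \le 2$ and $\sum_i \beta_i = 4c$. Then some sublist of $\beta_1, \dotsc, \beta_l$ sums to $2c$.
\end{lemma}

\begin{proof}
If two of the vectors have entries of opposite signs in some coordinate, then their sum has norm at most $2$, so we may replace them by their sum and induct on $l$. Otherwise, after negating some coordinates and discarding zero vectors, each $\beta_i$ has the form $e_v + e_{v'}$ (possibly with $v = v'$) or $e_v$. Form a graph on $V \cup \{\infty\}$ with an edge $vv'$ for each vector of the first kind and an edge $v\infty$ for each vector of the second kind. Each $v \in V$ has degree $4c_v$, so $\infty$ has even degree as well.

Choose an Euler tour of each component, starting at $\infty$ in the component containing $\infty$. Every other component has an even number of edges, because its degree sum is divisible by $4$. Taking every second edge of each tour therefore gives a subgraph in which each $v \in V$ has degree $2c_v$.
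\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:vector}]
Fix $c$ and a positive integer $N$. Let $\mathcal{W}$ be the class of functions $W$ as in the statement for which each $u_i$ has support of size at most $N$. We first show that there is some $\rho \ge 1$ such that
\begin{equation}\label{eq:vector}
T_W(b-2c)\,T_W(b+2c) \le \rho\, T_W(b)^2 \text{ for all } W \in \mathcal{W} \text{ and } b \in \mathbb{Z}^V.
\end{equation}
Let $\pi(x) = b - 2c$ and $\pi(y) = b + 2c$. Apply Lemma~\ref{lem:halve} to the list which has $|y_i - x_i|$ copies of $\operatorname{sgn}(y_i - x_i)\alpha_i$ for each $i$. This gives $r \in \mathbb{Z}^n$ such that $\pi(r) = 2c$ and each $r_i$ is between $0$ and $y_i - x_i$. By \eqref{eq:fugacity},
$$W(x)W(y) \le W(x+r)W(y-r) \le T_W(b)^2.$$
At most $N^{2n}$ pairs $(x,y)$ have $W(x)W(y) > 0$, so \eqref{eq:vector} holds with $\rho = N^{2n}$.

Now let $\rho \ge 1$ be the smallest number for which \eqref{eq:vector} holds. Let $W \in \mathcal{W}$ and $b \in \mathbb{Z}^V$. For $z \in \mathbb{Z}^n$ with $\pi(z) = 2b$, the fold $W_z(x) = W(x)W(z-x)$ lies in $\mathcal{W}$. It is invariant under $x \mapsto z - x$, so $T_{W_z}(b-2c) = T_{W_z}(b+2c)$. Applying \eqref{eq:vector} to $W_z$ then gives $T_{W_z}(b-2c) \le \sqrt{\rho}\, T_{W_z}(b)$. Grouping pairs $(x,y)$ according to $z = x+y$, we get
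$$T_W(b-2c)\,T_W(b+2c) = \sum_{\pi(z) = 2b} T_{W_z}(b-2c) \le \sqrt{\rho} \sum_{\pi(z) = 2b} T_{W_z}(b) = \sqrt{\rho}\, T_W(b)^2.$$
So $\rho \le \sqrt{\rho}$, and $\rho = 1$.
\end{proof}

\begin{example}
In standard coordinates, the positive roots of a root system of type $B$, $C$, or $D$ have $\ell^1$ norm at most $2$. Taking each $u_i$ to be the indicator function of $\{0, \dotsc, N\}$ for $N$ large, we see that the Kostant partition function $K$ satisfies $K(b)^2 \ge K(b-2c)K(b+2c)$ for all integer vectors $b$ and $c$.
\end{example}

\begin{example}\label{ex:odd}
Let $d \in \mathbb{Z}^V$ have an odd entry. Let $G$ consist of $|d_v|$ loops at each vertex $v$, and set $b_v = |d_v|$. Then $D_G(b - d) = D_G(b + d) = 1$, but $D_G(b) = 0$. For an example without loops, take two disjoint triangles and $b = d = (1, \dotsc, 1)$.
\end{example}

\begin{remark}
Barvinok asked whether weighted counts of contingency tables are log-concave under arbitrary convex combinations of the margins \cite{Barvinok}. This concerns bipartite graphs, where every Euler tour has even length and the proof above works with $c$ in place of $2c$. The resulting inequality along lines belongs to the totally unimodular setting of \cite{LMY}. We understand it to be proved there, although we have not compared the arguments, and we claim no novelty for it. Folding compares only two objects at a time, and our results do not answer Barvinok's question for three or more margins which are not collinear.
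\end{remark}

\end{document}
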